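\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\def\FF{\mathbb F}
\def\DD{\mathbb D}
\def\Fc{\mathbb F_4^{\mathrm c}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diag}{diag}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

\begin{document}

\title{The distance function on graphs of invertible hermitian matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\DD$ be a division ring with an involution, possibly the identity. Join two invertible hermitian $n\times n$ matrices over $\DD$ if their difference has rank one. Orel and Vi\v{s}nji\'c computed the distances in this graph for $\DD=\FF_2$, where it generalizes the Coxeter graph. We determine all distances and the diameter for every $\DD$, every involution and every $n$. This settles in particular the case of hermitian matrices over $\FF_4$, which generalizes the Petersen graph and which they left open. In that case the distance detects hermitian self-dual codes. Using a recent theorem of Brada\v{c} and Janzer, we also show that the Petersen-like and the Coxeter-like graphs are Hamiltonian for all large $n$.
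\end{abstract}

\section{Introduction}

Two matrices are called adjacent if their difference has rank one. This relation underlies Hua's geometry of matrices~\cite{wan} and several families of distance-regular graphs~\cite{BCN}. On the set of all hermitian matrices, the resulting graph distance is the rank of the difference, except that a nonzero alternate difference costs one more step. If only invertible matrices are allowed, then a path has to avoid the singular ones, and the answer depends on more than the difference of its endpoints.

We write $\Gamma_n(\DD)$ for the graph on the invertible hermitian $n\times n$ matrices over a division ring $\DD$ with involution. Orel~\cite{O15} observed that $\Gamma_3(\FF_2)$ is the Coxeter graph, and that $2\times2$ hermitian matrices over $\FF_4$ give the Petersen graph. He studied the two families that extend these graphs and posed the problem of their Hamiltonicity. For hermitian matrices over larger finite fields he studied connectivity and endomorphisms in~\cite{O16}. The closest work to ours is that of Orel and Vi\v{s}nji\'c~\cite{OV}, who found the distance function and the diameter of $\Gamma_n(\FF_2)$. They left the Petersen-like family for future work. We know of no general distance formula beyond the binary field.

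Theorem~\ref{main} gives the distance in $\Gamma_n(\DD)$ without any restriction on $\DD$ or on the involution. The distance exceeds the rank of the difference by at most two, and there are exactly three reasons for an excess. The binary case of the theorem is a reformulation of the main results of~\cite{OV}, and we quote it from there. All other cases are proved here.

Our method is to attach two hermitian forms to a pair of vertices. The distance equals the rank precisely when some complete flag is nondegenerate for both forms. Subspaces that are nondegenerate for given forms are studied in Phan theory~\cite{DKM,KW}, where much stronger connectivity properties are proved over sufficiently large fields. For such fields the mere existence of a flag should not be regarded as new. A distance formula needs the exact list of pairs without a flag, and most of our work concerns the small fields where such pairs occur.

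Section~\ref{s2} fixes the notation and states the results. Section~\ref{s3} translates geodesics into flags, and Section~\ref{s4} decides when the flags exist. The distance formula is proved in Section~\ref{s5} and the diameter is found in Section~\ref{s6}. Sections~\ref{s7} and~\ref{s8} contain the applications to codes and to Hamiltonian cycles.

\section{Notation and the main results}\label{s2}

An \emph{involution} of a division ring $\DD$ is an additive map $t\mapsto\bar t$ with $\overline{tt'}=\overline{t'}\,\bar t$ and $\bar{\bar t}=t$. We regard it as part of $\DD$. The symbol $\Fc$ denotes $\FF_4$ with the involution $\bar t=t^2$. Put $\DD_0=\{t:\bar t=t\}$ and $\tau(t)=t+\bar t$. The map $\tau$ is zero if and only if $\DD$ is a field of characteristic two with the identity involution. Also, $|\DD_0|=2$ if and only if $\DD\in\{\FF_2,\Fc\}$. Indeed, if $\DD_0=\{0,1\}$, then the characteristic is two, and $\tau$ has kernel $\DD_0$ and image inside $\DD_0$, so $|\DD|\le4$.

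Columns form right vector spaces, $\im M$ is the column space of $M$, and $M^*=\overline M^{\top}$. A matrix is \emph{hermitian} if $M^*=M$. Hermitian forms are linear in the second argument, and $f(v)$ abbreviates $f(v,v)$. A subspace is \emph{$f$-nondegenerate} if the restriction of $f$ to it is nondegenerate. We write $W^{\perp_f}$ for the orthogonal complement of $W$.

A hermitian form, or its matrix, is \emph{alternate} if $f(v)=0$ for all $v$. In that case $0=f(v+wt)=\tau(f(v,w)t)$ for all $v,w,t$. Hence nonzero alternate hermitian matrices exist only if $\tau=0$. Their rank is even.

The vertices of $\Gamma_n(\DD)$ are the invertible hermitian $n\times n$ matrices, and $A\sim B$ means $\rank(B-A)=1$. The graph distance is denoted by $d$. For two vertices we put
\[
r=\rank(B-A),\qquad s=\rank\big((B-A)A^{-1}(B-A)\big).
\]
Subadditivity of the rank gives $d(A,B)\ge r$.

\begin{thm}\label{main}
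Let $\DD$ be any division ring with involution, and let $A,B$ be distinct vertices of $\Gamma_n(\DD)$.
\begin{enumerate}
\item\label{m1} If $\DD\in\{\FF_2,\Fc\}$ and $s=1$, then $d(A,B)=r+2$.
\item\label{m2} If \eqref{m1} does not apply, and $B-A$ or $B^{-1}-A^{-1}$ is alternate, then $d(A,B)=r+1$.
\item\label{m3} If $\DD=\FF_3$ and $B-A=xy^\top+yx^\top$, where
\[
x^\top A^{-1}x=1,\qquad x^\top A^{-1}y=y^\top A^{-1}y=-1,
\]
then $r=2$ and $d(A,B)=3$.
\item In all other cases $d(A,B)=r$.
\end{enumerate}
\end{thm}

\begin{remark}
In the Petersen-like graph $\Gamma_n(\Fc)$ the distance is therefore $r+2$ if $s=1$ and $r$ otherwise. If $\tau\ne0$ and $|\DD|>4$, then the distance is always $r$.
\end{remark}

\begin{cor}\label{diam}
Let $n\ge2$. The diameter of $\Gamma_n(\DD)$ is $n+1$ in the following cases, and it is $n$ otherwise:
\begin{enumerate}
\item $\tau=0$, $n$ is even, and $(\DD,n)\neq(\FF_2,2)$;
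\item $\DD=\FF_3$ and $n=2$;
\item $\DD\in\{\FF_2,\Fc\}$ and $n=3$.
\end{enumerate}
\end{cor}

The next result answers the Hamiltonicity problem of~\cite{O15} for all but finitely many $n$. Its proof uses the preprint~\cite{BJ}, on which nothing else in this paper depends.

\begin{thm}\label{ham}
There is an $n_0$ such that $\Gamma_n(\Fc)$ and $\Gamma_n(\FF_2)$ have Hamiltonian cycles for all $n\ge n_0$.
\end{thm}

\section{Auxiliary results from linear algebra}\label{s3}

We begin with the Sherman--Morrison--Woodbury formula (cf.~\cite[Lemma~3.2]{OV}).

\begin{lemma}\label{wood}
Let $A$ and $F$ be invertible matrices of sizes $n$ and $k$, and let $X$ be any $n\times k$ matrix. Then $A+XF^{-1}X^*$ is invertible if and only if $G=F+X^*A^{-1}X$ is. In that case
\[
(A+XF^{-1}X^*)^{-1}=A^{-1}-A^{-1}XG^{-1}X^*A^{-1}.
\]
If $\DD$ is a field, then $\det(A+XF^{-1}X^*)=\det A\,\det G/\det F$.
\end{lemma}
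\begin{proof}
Apply block elimination to $\left(\begin{smallmatrix}A&X\\X^*&-F\end{smallmatrix}\right)$, once with the pivot $-F$ and once with the pivot $A$. The Schur complements are $A+XF^{-1}X^*$ and $-G$. Compare the two expressions for the top-left block of the inverse, and for the determinant.
\end{proof}

Given distinct vertices $A,B$, put $M=B-A$ and $U=\im M$. Define three hermitian forms on $U$ by
\begin{equation}\label{forms}
f(Mv,Mw)=v^*Mw,\qquad h(x,y)=x^*A^{-1}y,\qquad g=f+h.
\end{equation}
The form $f$ is well defined because $v^*Mw=(Mv)^*w=v^*(Mw)$. Clearly $\rank h=s$.

\begin{lemma}\label{gram}
The forms $f$ and $g$ are nondegenerate. Let the columns of $X$ be a basis of $U$, and let $F,G$ be the Gram matrices of $f,g$ in this basis. Then
\[
B-A=XF^{-1}X^*,\qquad A^{-1}-B^{-1}=(A^{-1}X)G^{-1}(A^{-1}X)^*.
\]
In particular, $f$ is alternate if and only if $B-A$ is, and $g$ is alternate if and only if $B^{-1}-A^{-1}$ is.
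\end{lemma}
\begin{proof}
Choose $L$ with $LX=I_r$. Then $XLM=M$, and hence $M=XEX^*$ for the unique matrix $E=LML^*$. It is hermitian, and it is invertible because $\rank M=r$. We have $Mv=X(EX^*v)$ and $v^*Mw=(EX^*v)^*E^{-1}(EX^*w)$. As $X^*$ is surjective, $F=E^{-1}$. Lemma~\ref{wood} now shows that $G$ is invertible and gives the second formula. Finally, an invertible hermitian matrix is congruent to its inverse, so both are alternate or neither is.
\end{proof}

The same factorization shows that every hermitian matrix of rank one equals $x\lambda x^*$ with $x\ne0$ and $0\ne\lambda\in\DD_0$.

Let $f,g$ be nondegenerate hermitian forms on an $r$-dimensional space $V$. A \emph{common flag} of $f$ and $g$ is a chain $V_1\subset\dots\subset V_r=V$ with $\dim V_k=k$, in which each $V_k$ is nondegenerate for both forms.

\begin{prop}\label{crit}
We have $d(A,B)=r$ if and only if the forms $f,g$ in~\eqref{forms} have a common flag.
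\end{prop}
\begin{proof}
A path of length $r$ amounts to a representation $B-A=\sum_{i=1}^r x_i\lambda_ix_i^*$, with $0\neq\lambda_i\in\DD_0$, for which all matrices $A_k=A+\sum_{i\le k}x_i\lambda_ix_i^*$ are invertible. By Lemma~\ref{gram}, the representation holds precisely when $x_1,\dots,x_r$ is an $f$-orthogonal basis of $U$ and $f(x_i)=\lambda_i^{-1}$. The spaces $V_k=\langle x_1,\dots,x_k\rangle$ are then $f$-nondegenerate. By Gram--Schmidt orthogonalization, every complete flag of $f$-nondegenerate spaces arises in this way. By Lemma~\ref{wood}, $A_k$ is invertible if and only if
\[
\diag(\lambda_1^{-1},\dots,\lambda_k^{-1})+[x_i^*A^{-1}x_j]_{i,j=1}^k
\]
is invertible. This is the Gram matrix of $g$ on $V_k$.
\end{proof}

Flags will be built one vector at a time. If $f(u)\ne0$, then
\[
f_u(v,w)=f(v,w)-f(v,u)f(u)^{-1}f(u,w)
\]
defines a hermitian form on $V/\langle u\rangle$. The projection $u^{\perp_f}\to V/\langle u\rangle$ is an isometry from the restriction of $f$ to $f_u$. In particular, $f_u$ is nondegenerate.

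\begin{lemma}\label{red}
If $f(u)\ne0\ne g(u)$, and $f_u,g_u$ have a common flag, then so do $f,g$.
\end{lemma}
\begin{proof}
A subspace $W\ni u$ is the $f$-orthogonal sum of $\langle u\rangle$ and $W\cap u^{\perp_f}$. So $W$ is $f$-nondegenerate if and only if $W/\langle u\rangle$ is $f_u$-nondegenerate. The same holds for $g$. Take $\langle u\rangle$ followed by the preimages of the given flag.
\end{proof}

\section{Auxiliary results on common flags}\label{s4}

In this section $f,g$ are arbitrary nondegenerate hermitian forms on a space $V$ of dimension $r\ge1$. For $r=1$ a common flag always exists. For $r=2$ it exists if and only if $f(u)\ne0\ne g(u)$ for some $u$.

\begin{lemma}\label{vec}
Let $\DD\notin\{\FF_3,\Fc\}$. If neither $f$ nor $g$ is alternate, then $f(u)\ne0\ne g(u)$ for some $u\in V$.
\end{lemma}
\begin{proof}
Assume that no such $u$ exists. Choose $x,y$ with $a=f(x)\ne0$ and $c=g(y)\ne0$. Then $g(x)=f(y)=0$. With $b=f(x,y)$ and $b'=g(x,y)$ we have
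\[
f(x+yt)=a+\tau(bt),\qquad q(t):=g(x+yt)=\tau(b't)+\bar tct.
\]
So $q$ vanishes outside $Z=\{t:a+\tau(bt)=0\}$. If $\tau=0$, then $Z=\emptyset$ and $q(1)=c\ne0$, a contradiction. Thus $\tau\ne0$. Consider the additive group $S=\{t:\tau(bt)=0\}$. The set $Z$ is either empty or a coset of $S$ other than $S$.

\emph{Case 1: $S=\{0\}$.} Then $b\ne0$ and $\tau$ is injective. Since $\tau(t-\bar t)=0$, the involution is the identity and $\DD$ is a field. Now $|Z|\le1$ and the quadratic polynomial $q$ has at most two roots, so $|\DD|\le3$. As $\tau\neq0$, we get $\DD=\FF_3$, which is excluded.

\emph{Case 2: $S\ne\{0\}$.} For $\sigma\in S$ put
\[
\varphi_\sigma(t)=q(\sigma+t)-q(\sigma)-q(t)=\tau(\bar\sigma ct).
\]
If $t\notin Z$, then none of $\sigma,t,\sigma+t$ lies in $Z$, so $\varphi_\sigma(t)=0$. Let $\sigma\ne0$. The additive map $\varphi_\sigma$ has the same image as $\tau$. Hence its kernel $K$ is a proper subgroup, and $K\supseteq\DD\setminus Z\supseteq S$. For $t_0\notin K$ we obtain
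\[
t_0+K\subseteq\DD\setminus K\subseteq Z=t_0+S.
\]
Therefore $K=S$, this subgroup has index two, and the image of $\tau$ has two elements. It follows that $\varphi_\sigma$ is the same map for all nonzero $\sigma\in S$. But $\varphi_\sigma-\varphi_{\sigma'}=\varphi_{\sigma-\sigma'}\ne0$ for $\sigma\ne\sigma'$. So $|S|=2$ and $|\DD|=4$. As $\tau\ne0$, we get $\DD=\Fc$, which is excluded.
\end{proof}

\begin{prop}\label{large}
Let $\DD\notin\{\FF_2,\FF_3,\Fc\}$. Then $f,g$ have a common flag if and only if neither of them is alternate.
\end{prop}
\begin{proof}
The first member of a common flag shows that the condition is necessary. For the converse we use induction on $r$, and we let $r\ge2$. By Lemma~\ref{red}, it suffices to find $u$ with $f(u)\ne0\ne g(u)$ such that $f_u,g_u$ are not alternate. If $\tau\ne0$, then any vector from Lemma~\ref{vec} will do.

If $\tau=0$, then $\DD$ is a field with at least four elements, and $N_f=\{v:f(v)=0\}$ is a proper subspace. The form $f_u$ is alternate only if $u^{\perp_f}\subseteq N_f$. This forces $u^{\perp_f}=N_f$, which determines $\langle u\rangle$. The same applies to $g$. Hence $u$ has to avoid $N_f$, $N_g$ and at most two one-dimensional subspaces. A vector space over a field with at least four elements is not a union of four proper subspaces.
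\end{proof}

\begin{prop}\label{three}
Let $\DD=\FF_3$. The forms $f,g$ have no common flag if and only if $r=2$ and their Gram matrices in some basis are
\begin{equation}\label{bad}
F=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad G=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
\end{equation}
\end{prop}
\begin{proof}
Let $r=2$. Each form vanishes on at most two of the four one-dimensional subspaces. So there is no common flag precisely when $f$ vanishes on two of them and $g$ on the other two. This is the case for~\eqref{bad}. Conversely, if it is the case, choose a basis with $f(e_1)=f(e_2)=0$ and $f(e_1,e_2)=1$. Then $g(e_1\pm e_2)=0$ gives $g(e_1,e_2)=0$ and $g(e_2)=-g(e_1)$. After a possible exchange of $e_1$ and $e_2$ we have~\eqref{bad}.

For $r\ge3$ we construct a common flag by induction. Nondegenerate symmetric forms over $\FF_3$ are classified by their dimension and discriminant. So $f$ has the Gram matrix $\diag(1,\dots,1,\pm1)$ in some basis $e_1,\dots,e_r$. If $r=3$, we may assume that this matrix is $I_3$, because replacing $f$ by $-f$ changes the discriminant and does not affect the flags.

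\emph{Case 1: $g(e_i)\ne0$ for some $i$.} Put $u=e_i$. If $r\ge4$, then $f_u,g_u$ have a common flag by induction. If $r=3$, then $f_u$ has the Gram matrix $I_2$ and vanishes on no nonzero vector, so they have a common flag by the first paragraph. Apply Lemma~\ref{red}.

\emph{Case 2: $g(e_i)=0$ for all $i$.} As $r-1>r/2$, the form $g$ is not zero on $\langle e_1,\dots,e_{r-1}\rangle$. So $g(e_i,e_j)\ne0$ for some $i<j<r$. The vector $u=e_i+e_j$ satisfies $f(u)\ne0\ne g(u)$. If $r\ge4$, use induction and Lemma~\ref{red}. If $r=3$, then $\langle u\rangle\subset\langle e_i,e_j\rangle\subset V$ is a common flag.
\end{proof}

A hermitian form $p$ of rank $k$ on $(\Fc)^m$ has the Gram matrix $I_k\oplus0$ in a suitable basis. Its values $p(v)$ lie in $\FF_2$, and $\bar tt=1$ for the three nonzero scalars $t$. Hence
\begin{equation}\label{char}
\sum_v(-1)^{p(v)}=(-2)^k4^{m-k}.
\end{equation}

\begin{prop}\label{four}
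Let $\DD=\Fc$. If the rank $s$ of $h=f+g$ is not $1$, then $f,g$ have a common flag.
\end{prop}
\begin{proof}
We use induction on $r$. If $s=0$, then $f=g$ and an orthonormal basis gives the flag. Let $s\ge2$, and put $\Omega=\{u:f(u)=g(u)=1\}$. By~\eqref{char},
\begin{equation}\label{count}
\begin{split}
|\Omega|&=\tfrac14\sum_u\big(1-(-1)^{f(u)}\big)\big(1-(-1)^{g(u)}\big)\\
&=\tfrac14\big(4^r-2(-2)^r+(-2)^s4^{r-s}\big)\ \ge\ \tfrac14\big(\tfrac78\,4^r-2^{r+1}\big)>0.
\end{split}
\end{equation}
This settles $r=2$. Let $r\ge3$. For $u\in\Omega$ put $s_u=\rank(f_u+g_u)$. By Lemma~\ref{red}, it suffices to find $u\in\Omega$ with $s_u\ge2$.

Identify $V/\langle u\rangle$ with the hyperplane $u^{\perp_f}$. For $v$ in this hyperplane we have $g(v,u)=h(v,u)$. So $f_u+g_u$ is the restriction to $u^{\perp_f}$ of the form
\[
h'(v,w)=h(v,w)+h(v,u)h(u,w)=h\big(v,\,w+u\,h(u,w)\big)
\]
on $V$. Since $h(u)=0$, the linear map $w\mapsto w+u\,h(u,w)$ is its own inverse. Thus $h'$ has the same radical $R$ as $h$, and its rank is $s$. Restriction to a hyperplane lowers the rank by at most two. It does not lower the rank at all if the hyperplane and the radical span $V$. Consequently,
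\begin{equation}\label{drop}
s_u\ge s-2,\qquad\text{and}\qquad s_u=s\ \text{ if }\ u\notin W:=R^{\perp_f}.
\end{equation}
Note that $\dim W=s$.

\emph{Case 1: $s\ge4$.} Any $u\in\Omega$ works, by~\eqref{drop}.

\emph{Case 2: $s\in\{2,3\}$ and $r>s$.} By~\eqref{drop}, it suffices to show that $\Omega\not\subseteq W$. From~\eqref{count} we get $|\Omega|=24$ for $(r,s)=(3,2)$, $|\Omega|\ge48$ for $r=4$, and $|\Omega|\ge208$ for $r\ge5$. So $|\Omega|>4^s=|W|$, except possibly for $(r,s)=(4,3)$. In that case $W$ is a hyperplane, so $f$ has rank $2$ or $3$ on it. By~\eqref{char}, $W$ then contains $24$ or $36$ vectors with $f(v)=1$, which is fewer than $48$.

\emph{Case 3: $r=s=3$.} Choose coordinates in which $h$ has the matrix $I$, and let $F$ be the matrix of $f$. The characteristic polynomial of the hermitian matrix $F$ is a cubic over $\FF_2$. It has no root in $\FF_2$, because $F$ and $F+I$ are invertible. So it is irreducible over $\FF_2$. Therefore the hermitian matrix $aI+bF+cF^2$ is invertible for each nonzero $(a,b,c)\in\FF_2^3$. By~\eqref{char}, the number of vectors $u$ with
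\[
u^*u=0,\qquad u^*Fu=1,\qquad u^*F^2u=0
\]
equals
\[
\tfrac18\sum_{a,b,c\in\FF_2}(-1)^b\sum_u(-1)^{u^*(aI+bF+cF^2)u}=\tfrac18\big(64+(-1)(-8)\big)=9.
\]
Take one such $u$. It lies in $\Omega$, and $h'$ has the matrix $H=I+uu^*$, where $H^2=I$. The hyperplane $u^{\perp_f}$ is the $h'$-orthogonal complement of $w=HFu$, and
\[
h'(w)=u^*FHFu=u^*F^2u+(u^*Fu)^2=1.
\]
So $u^{\perp_f}$ is $h'$-nondegenerate, that is, $s_u=2$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{s5}

From now on $U,f,g,h$ are again those of~\eqref{forms}.

\begin{proof}[Proof for $\DD\notin\{\FF_2,\FF_3,\Fc\}$]
By Lemma~\ref{gram} and Propositions~\ref{crit} and~\ref{large}, we have $d(A,B)=r$ if and only if neither $B-A$ nor $B^{-1}-A^{-1}$ is alternate. Suppose that one of them is alternate. We must show that $d(A,B)\le r+1$. Here $\tau=0$ and $|\DD|\ge4$.

Fix a nonzero $x\in U$, and put $y=A^{-1}x$ and $a=x^\top A^{-1}x$. If $\lambda a\ne1$, then $A_\lambda=A+\lambda xx^\top$ is a vertex, and
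\[
A_\lambda^{-1}=A^{-1}+\frac{\lambda}{1+\lambda a}\,yy^\top.
\]
The map $\lambda\mapsto\lambda/(1+\lambda a)$ is injective, and no nonzero multiple of $xx^\top$ or $yy^\top$ is alternate. So each of $B-A_\lambda$ and $B^{-1}-A_\lambda^{-1}$ is alternate for at most one $\lambda$. Exclude these values and the solution of $\lambda a=1$, if there is one. At most three values are excluded, and $0$ is among them by assumption. For any remaining $\lambda$ we have $A\sim A_\lambda$ and, by the first paragraph, $d(A_\lambda,B)=\rank(B-A_\lambda)$. This rank is at most $r$ because $x\in U$.
\end{proof}

\begin{proof}[Proof for $\DD=\FF_3$]
The vectors $x,y$ in~\eqref{m3} are independent, since their Gram matrix with respect to $A^{-1}$ is invertible. By Lemma~\ref{gram}, the hypothesis of~\eqref{m3} says exactly that $r=2$ and that $f,g$ have the matrices~\eqref{bad} in the basis $x,y$. By Propositions~\ref{crit} and~\ref{three}, we get $d(A,B)\ge3$ in this case and $d(A,B)=r$ otherwise.

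Every pair as in~\eqref{m3} has $\det B=\det A$, by Lemma~\ref{wood} and~\eqref{bad}. For such a pair put $A'=A+xx^\top$. Then $\det A'=2\det A=-\det B$, so $A'$ is a vertex and $(A',B)$ is not as in~\eqref{m3}. Hence $d(A',B)=\rank(B-A')\le2$, and $d(A,B)=3$.
\end{proof}

\begin{proof}[Proof for $\DD=\Fc$]
If $s\ne1$, then $d(A,B)=r$ by Propositions~\ref{crit} and~\ref{four}. Let $s=1$. Then $h(v,w)=\overline{\ell(v)}\ell(w)$ for a nonzero linear form $\ell$ on $U$. Moreover $r\ge2$, because a one-dimensional space carries only one nondegenerate hermitian form.

\emph{Step 1: $d(A,B)\ge r+2$.} This step adapts the argument of~\cite[Lemma~4.7]{OV}. Suppose that $A_j=A+\sum_{i\le j}y_iy_i^*$, $0\le j\le k$, is a path from $A$ to $B$ with $k\le r+1$. If some $y_i\notin U$, then $B-A-y_iy_i^*$ has rank $r+1$, although it is a sum of $k-1\le r$ matrices of rank one. So all $y_i$ lie in $U$.

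We claim that $\ell(y_j)=0$ for all $j$. Assume this for the indices below $j$. By Lemma~\ref{wood} and the invertibility of $A_j$, the matrix
\[
I_j+[h(y_i,y_{i'})]_{i,i'=1}^j=\diag\big(1,\dots,1,\,1+\overline{\ell(y_j)}\ell(y_j)\big)
\]
is invertible, and so $\ell(y_j)=0$. The claim gives $U=\im\sum_iy_iy_i^*\subseteq\ker\ell$, a contradiction.

\emph{Step 2: $d(A,B)\le r+2$.} Choose a nonzero $z\in\ker\ell$, and a column $w$ with $w^*A^{-1}z=1$. For $y=w+zt$ we have $y^*A^{-1}z=1$ and $y^*A^{-1}y=w^*A^{-1}w+\tau(t)$. Choose $t$ so that $y^*A^{-1}y=0$. By Lemma~\ref{wood}, $A'=A+yy^*$ is a vertex and
\[
(A')^{-1}=A^{-1}+A^{-1}yy^*A^{-1}.
\]
Since $z$ lies in the radical of $h$, we have $y\notin U$. So $B-A'$ has rank $r+1$ and column space $U+\langle y\rangle$. Further, $y^*(A')^{-1}y=0$ and $y^*(A')^{-1}z=1$. Thus the form given by $(A')^{-1}$ has rank at least two on this column space. By the case $s\neq1$, we get $d(A',B)=r+1$.
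\end{proof}

\begin{proof}[Proof for $\DD=\FF_2$]
Here we only translate~\cite[Theorems~2.1 and~2.3]{OV}, which state the following. If $B-A$ is alternate, then $d(A,B)=r+2$ when the Gram matrix of $h$ on a certain spanning set of $U$ has rank one, and $d(A,B)=r+1$ otherwise. If $B-A$ is not alternate, write $B-A=\sum_{i=1}^rx_ix_i^\top$ and $H=[x_i^\top A^{-1}x_j]$. Then $d(A,B)=r+2$ if $H$ has rank one and trace zero, or if all entries of $H$ are $1$. Failing this, $d(A,B)=r+1$ if all diagonal entries of $H$ are $1$, and $d(A,B)=r$ otherwise.

Both Gram matrices have rank $s$, so the alternate case agrees with Theorem~\ref{main}. In the other case $g$ has the matrix $I+H$. If $H=vv^\top$, then $1=\det(I+H)=1+v^\top v$, so the trace of $H$ is zero. Hence $d(A,B)=r+2$ exactly when $s=1$. Finally, the diagonal entries of $H$ are all $1$ exactly when $g$, or equivalently $B^{-1}-A^{-1}$, is alternate.
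\end{proof}

\section{Diameter of $\Gamma_n(\DD)$}\label{s6}

\begin{proof}[Proof of Corollary~\ref{diam}]
The case $\DD=\FF_2$ is~\cite[Corollary~7.3]{OV}.

Suppose that there is a $\lambda\in\DD_0\setminus\{0,1\}$. Then $d(I,\lambda I)\ge n$, and Theorem~\ref{main} bounds the diameter by $n+1$. This bound can be attained only if $\tau=0$ and $n$ is even, or if $\DD=\FF_3$ and $n=2$. In the first case it is attained by $C$ and $\lambda C$, where $C$ is invertible and alternate. In the second case it is attained by the pair in Theorem~\ref{main}\eqref{m3} with $A=I$, $x=(1,0)^\top$ and $y=(-1,1)^\top$.

It remains to treat $\DD=\Fc$. The matrices
\[
\begin{pmatrix}0&1\\1&1\end{pmatrix},\qquad\begin{pmatrix}1&1&0\\1&0&1\\0&1&0\end{pmatrix}
\]
have the characteristic polynomials $t^2+t+1$ and $t^3+t^2+1$. Their direct sums give, for each $n\ge2$, a vertex $B$ with $\rank(B-I)=n$. So the diameter is at least $n$.

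If $s=1$, then $r\ge2$, and $U$ is orthogonal with respect to $A^{-1}$ to a subspace of dimension $r-1$. Hence $n\ge2r-1\ge3$ and $d(A,B)\le\lfloor(n+5)/2\rfloor$. This is at most $n$ unless $n=3$, when it equals $4$. The distance $4$ occurs for $A=I_3$ and $B=I_3+xx^*+yy^*$, where $x=(1,0,0)^\top$ and $y=(1,1,1)^\top$.
\end{proof}

\section{Hermitian self-dual codes and $\Gamma_n(\Fc)$}\label{s7}

A subspace of $(\Fc)^{n+1}$ is a \emph{hermitian self-dual code} if it equals its orthogonal complement with respect to $v^*w$. The idea of recognizing self-dual codes by distances is due to Orel and Vi\v{s}nji\'c~\cite[Section~8]{OV}. Theorem~\ref{main} yields a quaternary counterpart.

\begin{cor}
Let $n=2m-1\ge3$. For a subspace $U\subseteq(\Fc)^n$ the following are equivalent.
\begin{enumerate}
\item $U$ arises from a hermitian self-dual code by deleting the last coordinate.
\item $U=\im(B-I)$ for a vertex $B$ with $\rank(B-I)=m$ and $d(I,B)=m+2$.
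\end{enumerate}
The code is determined by $U$ up to a scaling of the last coordinate.
\end{cor}
\begin{proof}
We show that each statement is equivalent to the following one: $\dim U=m$, and $v^*w=\overline{\ell(v)}\ell(w)$ on $U$ for a nonzero linear form $\ell$. Such an $\ell$ is unique up to a scalar.

The last standard basis vector lies neither in a self-dual code nor in its dual. So the code has the form $\{(v,\ell(v)):v\in U\}$ with $\ell\ne0$. Such a space is self-dual exactly under the stated condition.

By Theorem~\ref{main}, (ii) implies the condition. Conversely, choose a basis $x_1,\dots,x_m$ of $U$ on which $\ell$ takes the values $1,1,0,\dots,0$. Then $B=I+\sum_ix_ix_i^*$ is invertible by Lemma~\ref{wood}, and the pair $(I,B)$ has $r=m$ and $s=1$.
\end{proof}

\section{Proof of Theorem~\ref{ham}}\label{s8}

Let $e(\Sigma)$ be the number of edges of a graph $\Sigma$. For a vertex set $S$ with complement $S^c$, let $e(S,S^c)$ be the number of edges between them. We use the main theorem of Brada\v{c} and Janzer in the following form.

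\begin{thm}[\cite{BJ}]\label{BJthm}
There is an absolute constant $K$ with the following property. Let $0<\gamma\le\frac12$, and let $\Sigma$ be a $k$-regular graph on $N\ge3$ vertices with $k\ge(\gamma^{-1}\log N)^K$. Assume that
\begin{enumerate}
\item $e(S,S^c)\ge\gamma k\min\{|S|,|S^c|\}$ for every vertex set $S$;
\item at least $\gamma e(\Sigma)$ edges must be deleted to make $\Sigma$ bipartite.
\end{enumerate}
Then $\Sigma$ is Hamiltonian.
\end{thm}

In~\cite{BJ} the first condition reads $e(S,S^c)\ge\gamma k|S|$ for all $S$ that are not too large. Passing to the symmetric form above changes $\gamma$ by at most a constant factor, which is absorbed in $K$. The next lemma is a standard averaging argument (cf.~\cite{BS}).

\begin{lemma}\label{avg}
Let $\Delta$ be a finite $k$-regular edge-transitive graph of diameter at most $\delta$, with an odd cycle of length at most $7$. Then $e(S,S^c)\ge\frac{k}{2\delta}\min\{|S|,|S^c|\}$ for every $S$, and at least $e(\Delta)/7$ edges must be deleted to make $\Delta$ bipartite.
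\end{lemma}
\begin{proof}
Let $\Delta$ have $N$ vertices. For every unordered pair of vertices choose a geodesic uniformly at random. All edges lie on the same expected number of chosen paths, and this number is at most $\binom N2\delta/(Nk/2)\le N\delta/k$. At least $|S||S^c|\ge\frac N2\min\{|S|,|S^c|\}$ of the paths cross from $S$ to $S^c$. This proves the first claim. The images of the odd cycle under automorphisms cover all edges equally often, and each image must lose an edge. This proves the second.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ham}]
Let $n$ be large, and put $\delta=2(n+1)$ and $\gamma=1/(4\delta)$. Both graphs have at most $2^{n^2}$ vertices. So the degree condition of Theorem~\ref{BJthm} holds for any regular spanning subgraph of degree $k\ge2^{n-2}$. We find such a subgraph satisfying (i) and (ii).

The map $A\mapsto A\oplus I$ embeds the Petersen graph in $\Gamma_n(\Fc)$ and the Coxeter graph in $\Gamma_n(\FF_2)$. This provides a cycle of length $5$ or $7$ that consists of nonalternate matrices. The maps $A\mapsto PAP^*$, with $P$ invertible, are automorphisms.

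\emph{Case 1: $\DD=\Fc$, or $\DD=\FF_2$ and $n$ is odd.} All vertices are congruent to $I$. The neighbours of $I$ are the matrices $I+yy^*$ with $y\ne0$ and $y^*y=0$. There are $\frac13\big(\frac12(4^n+(-2)^n)-1\big)$ of them over $\Fc$, and $2^{n-1}-1$ over $\FF_2$. The stabilizer of $I$ permutes them transitively by Witt's theorem. (Over $\FF_2$, apply it to the symplectic space of even-weight vectors, whose orthogonal complement is spanned by the all-one vector.) So the graph is edge-transitive, as is known from~\cite{O15}. By Corollary~\ref{diam} and Lemma~\ref{avg}, the whole graph satisfies (i) and (ii).

\emph{Case 2: $\DD=\FF_2$ and $n$ is even.} Now the graph is not regular. Let $\mathcal A$ and $\mathcal N$ be the sets of alternate and nonalternate vertices. The set $\mathcal A$ is independent. For $C\in\mathcal A$ and $x\ne0$, Lemma~\ref{wood} shows that $[C,x]:=C+xx^\top$ lies in $\mathcal N$. Every $A\in\mathcal N$ has a unique such representation. Indeed, $x$ must be the diagonal of $A$, and then $A+xx^\top$ is alternate of rank at least $n-1$, hence of rank $n$.

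Since $[C,x]^{-1}=C^{-1}+C^{-1}xx^\top C^{-1}$, for $y\neq0$ we have
\begin{equation}\label{adj}
[C,x]+yy^\top\in\mathcal N\iff y\ne x\ \text{ and }\ x^\top C^{-1}y=0.
\end{equation}
So the subgraph $\Delta$ induced on $\mathcal N$ is regular of degree $k=2^{n-1}-2$. It is edge-transitive by Witt's theorem for the symplectic form $C^{-1}$.

Consider a subpath $[C,x],C,[C,z]$ of a geodesic in $\Gamma_n(\FF_2)$. Choose $w\notin\{0,x,z\}$ orthogonal to $x$ and $z$ with respect to $C^{-1}$. By~\eqref{adj}, the subpath can be replaced by the walk
\[
[C,x],\quad [C,x]+ww^\top,\quad [C,w],\quad [C,z]+ww^\top,\quad [C,z]
\]
in $\Delta$. By Corollary~\ref{diam}, the diameter of $\Delta$ is therefore at most $\delta$, and Lemma~\ref{avg} applies to $\Delta$.

Fix $y\ne0$, and let $\mathcal N_y$ be the set of all $[C,x]$ that satisfy~\eqref{adj}. The edges $\{A,A+yy^\top\}$ with $A\in\mathcal N_y$ form a perfect matching of $\mathcal N_y$. Delete this matching from $\Delta$, and add the edge $\{C,[C,x]\}$ for each $[C,x]\in\mathcal N_y$. Each $C\in\mathcal A$ receives exactly $k$ edges. The result is a $k$-regular spanning subgraph $\Sigma$ of $\Gamma_n(\FF_2)$.

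Let $S$ be a vertex set. After passing to the complement if necessary, $T=S\cap\mathcal N$ satisfies $|T|\le|\mathcal N|/2$. In $\Sigma$, at least $\frac{k}{2\delta}|T|-|T|$ edges join $T$ to $\mathcal N\setminus T$. Each vertex of $T$ has at most one neighbour in $\mathcal A$, so at least $k|S\cap\mathcal A|-|T|$ edges join $S\cap\mathcal A$ to $\mathcal N\setminus T$. As $k\ge8\delta$, the total is at least $\gamma k|S|$. This proves (i).

To make $\Sigma$ bipartite one must delete at least $e(\Delta)/7-|\mathcal N|/2\ge k|\mathcal N|/28$ edges. Since $|\mathcal A|\le|\mathcal N|$, we have $e(\Sigma)\le k|\mathcal N|$, and (ii) follows.
\end{proof}

The argument gives no explicit value of $n_0$, so it does not decide the problem for any particular small $n$.

\end{document}
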